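\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\def\qed{\hfill$\square$\par\bigskip}

\begin{document}

\title{Coercive Inequalities on the Heisenberg Group\\ without Heat Kernel Asymptotics.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is concerned with short proofs of the Log-Sobolev inequalities
\begin{equation*}
\mu\left(|f|^q\log\frac{|f|^q}{\mu|f|^q}\right)\leq c\,\mu|\nabla f|^q ,
\tag{\textbf{LS}$_q$}
\end{equation*}
where $q\in(1,2]$, $\nabla$ is the horizontal gradient on the Heisenberg group $H_n$, and $\mu f$ denotes the integral of $f$ against a probability measure $\mu$. The main result of Hebisch and Zegarli\'nski \cite{HZ} treats the two natural analogues of the Gaussian measure on this group.
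\begin{itemize}
\item[(A)] Let $d$ be the control distance from the identity, $\beta>0$, $p\geq2$ and $\frac1p+\frac1q=1$. The measure with density proportional to $e^{-\beta d^p}$ satisfies $\mathbf{LS}_q$, and so do suitable perturbations of it (\cite{HZ}, Corollary 4.1 and Theorem 6.1).
\item[(B)] The heat kernel measure on $H_n$ satisfies $\mathbf{LS}_2$ (\cite{HZ}, Theorem 7.3).
\end{itemize}
We prove both. Statement (A) is obtained on every stratified group, and (B) with $c=400$ for all $n$.

In Euclidean space these results go back to Gross \cite{Gr} and to Bobkov and Ledoux \cite{BL}. The curvature criterion of Bakry and \'Emery \cite{BE} does not apply on $H_n$. Nevertheless, Driver and Melcher \cite{DM} proved for the heat semigroup on $H_1$ that $|\nabla P_tf|^2\leq CP_t|\nabla f|^2$, which gives the Poincar\'e inequality. H.-Q. Li \cite{Li} then obtained the much harder bound
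\begin{equation}\label{Li}
|\nabla P_tf|\leq C\,P_t|\nabla f| ,
\end{equation}
and with it (B) for $n=1$. Bakry, Baudoin, Bonnefont and Chafa\"\i\ \cite{BBBC} found simpler proofs of (\ref{Li}), and Eldredge \cite{E} extended it to H-type groups. These proofs of (\ref{Li}), like the proof of (B) in \cite{HZ}, rest on sharp two-sided estimates of the heat kernel, which come from the asymptotic analysis of an oscillatory integral (\cite{HM}, \cite{BGG}, \cite{Li}).

Recently Baudoin and Yang \cite{BY} established (\ref{Li}) on all Lie groups of polynomial growth without such asymptotics. Their route leads through a Li--Yau inequality, Gaussian bounds, pointwise bounds for the logarithmic derivatives of the kernel, and a weighted $L^1$ Poincar\'e inequality. Among probabilistic approaches, the central limit argument of \cite{BCH} yields an inequality with a different energy. The argument proposed in the preprint \cite{Pre} arrives at the Euclidean constant, which the example in our Appendix rules out for (B).

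Our observation is that (B) needs only the defective bound
\begin{equation}\label{defective}
|\nabla P_1F|\leq P_1|\nabla F|+2P_1|F| .
\end{equation}
Removing the last term is what makes (\ref{Li}) hard. But if (\ref{defective}) is applied to $F=(f-\mu f)^2$, that term is a variance, and the ordinary Poincar\'e inequality controls it. Both (\ref{defective}) and the Driver--Melcher bound follow by integration by parts. The information they require about the kernel follows from one fact: in the central variable it is a logistic density convolved with a positive measure. So the proof uses no comparison of the kernel with the distance, no geodesics, no Sobolev inequality and no Poincar\'e inequality on balls.

For (A) we keep the plan of \cite{HZ}, which starts from a U-bound. There the U-bound comes from an upper estimate of $\Delta d$, which requires a study of $d$ near the cut locus. It is then combined with the Sobolev inequality, the Poincar\'e inequality on balls and a Rothaus type lemma from \cite{BZ}. We use none of these four results. Each step is derived instead from one elementary estimate for $F(xg)-F(x)$.

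Sections 2--4 prove (A). Sections 5--6 prove (B) and can be read first. The Appendix gives a lower bound for the constant in (B). We do not reprove (\ref{Li}), nor the subquadratic and weighted inequalities of \cite{HZ}.

Throughout, functions are locally Lipschitz for the control distance unless stated otherwise, and $\mathbf{LS}_q$ is asserted for all such $f\in L^q(\mu)$. It suffices to prove it for $f\in C_c^\infty$. The general case follows by truncating $f$, multiplying by the cutoff $\min(1,(2-d/R)_+)$, mollifying, and applying Fatou's lemma. We mollify by averaging left translates, an operation which commutes with $\nabla$.

\section{U-Bounds on Stratified Groups.}

Let $N$ be a stratified Lie group with identity $e$, and let $\nabla=(X_1,\dots,X_m)$ be a basis of left invariant fields of its first layer. The control distance between $x$ and $y$ is $d(x^{-1}y)$, and we put $B_r=\{d\leq r\}$. We need only the following basic facts (see e.g. \cite{HK}). Balls are compact, any two points are joined by a shortest horizontal curve, and $|\nabla d|\leq1$ almost everywhere. The Haar measure $\lambda$ is invariant on both sides, and it can be normalised so that $\lambda(B_r)=r^Q$, where $Q\geq 1$ is the homogeneous dimension.

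Our tool is a weighted form of a classical estimate for translations (cf. \cite{SC}).

\begin{lemma}\label{trans}
Let $s\geq1$, and let $w,\tilde w\geq0$ be measurable functions such that $w(xy)\leq\tilde w(x)$ for all $x\in\operatorname{supp}F$ and $y\in B_r$. Then for every $g\in B_r$
$$
\int|F(xg)-F(x)|^s\,w(x)\,d\lambda(x)\leq r^s\int|\nabla F|^s\,\tilde w\,d\lambda .
$$
\end{lemma}

\noindent\textit{Proof}:
Let $\gamma:[0,1]\to B_r$ be a shortest curve from $e$ to $g$, with constant speed. The chain rule and Jensen's inequality give
$$
|F(xg)-F(x)|^s\leq r^s\int_0^1|\nabla F|^s(x\gamma(t))\,dt
$$
for smooth $F$. By mollification this holds for every $F$ and almost every $x$. Multiply by $w(x)$, integrate, and on the right hand side substitute $x\gamma(t)^{-1}$ for $x$.
\qed

In Sections 2--4 we fix $\beta>0$ and $p,q\in(1,\infty)$ with $\frac1p+\frac1q=1$, and we write $d\mu_p=e^{-\beta d^p}d\lambda/Z$ for the corresponding probability measure.

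\begin{theorem}\label{Ubound}
There are constants $C,D\in(0,\infty)$ such that $\mu=\mu_p$ satisfies, for all bounded $f$,
\begin{equation}\label{U}
\mu\left(|f|^qd^p\right)\leq C\,\mu|\nabla f|^q+D\,\mu|f|^q .
\end{equation}
\end{theorem}

\noindent\textbf{Remark}: The bound on $\Delta d$ used in \cite{HZ} is replaced by a mean value property. At a distant point $x$, the average of the density over a ball of radius $Md(x)^{1-p}$ is at least twice its value at $x$.

\medskip
\noindent\textit{Proof}:
Put $w=e^{-\beta d^p}$ and $S_k=\{k-1\leq d\leq k+1\}$. On $[k/2,2k]$ the derivative of $\beta t^p$ lies between $ak^{p-1}$ and $bk^{p-1}$, where $a=\beta p2^{1-p}$ and $b=\beta p2^{p-1}$. Define $M$ by $e^{aM/2}=2\cdot4^Q$. Choose an integer $k_0\geq4$ such that $r\equiv Mk^{1-p}\leq1$ for $k\geq k_0$.

Let $k\geq k_0$ and $x\in S_k$. On the ball $xB_r$ we have $k/2\leq d\leq 2k$, and so $w\leq e^{bM}w(x)$ there. Let $x'$ be the point at distance $3r/4$ from $x$ on a shortest curve from $x$ to $e$. On the ball $x'B_{r/4}\subset xB_r$ we have $d\leq d(x)-r/2$, and so $w\geq e^{aM/2}w(x)$ there. By the choice of $M$,
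$$
r^{-Q}\int_{B_r}w(xg)\,d\lambda(g)\geq2w(x).
$$
Hence for $F\geq0$ supported in $S_k$, Lemma \ref{trans} with $\tilde w=e^{bM}w$ gives
\begin{align*}
\int Fw\,d\lambda
&\leq r^{-Q}\int_{B_r}\int F(x)\bigl(w(xg)-w(x)\bigr)\,d\lambda(x)\,d\lambda(g)\\
&=r^{-Q}\int_{B_r}\int\bigl(F(xg^{-1})-F(x)\bigr)w(x)\,d\lambda(x)\,d\lambda(g)\\
&\leq Me^{bM}k^{1-p}\int|\nabla F|\,w\,d\lambda .
\end{align*}
Take $F=|f\chi_k|^q$ with $\chi_k=(1-|d-k|)_+$. By H\"older's inequality and the relation $q(p-1)=p$,
$$
k^p\,\mu_p|f\chi_k|^q\leq\bigl(qMe^{bM}\bigr)^q\int_{S_k}\bigl(|\nabla f|+|f|\bigr)^q\,d\mu_p .
$$
Now sum over the integers $k\geq k_0$. No point lies in more than three of the sets $S_k$. Moreover $d^p\leq k_0^p+2^{p+q}\sum_{k\geq k_0}k^p\chi_k^q$, as one sees from the term with $k$ nearest to $d$. This proves (\ref{U}).
\qed

Perturbations are handled by the same substitution as in \cite{HZ}.

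\begin{theorem}\label{pert}
Let $C$ be any constant for which $\mu_p$ satisfies (\ref{U}) with some $D$. Let $d\mu=e^{-W}d\mu_p/Z'$ be a probability measure, where
$$
|\nabla W|^q\leq\delta d^p+\gamma
$$
with constants $\delta,\gamma\geq0$ and $2^{q-1}q^{-q}C\delta<1$. Then $\mu$ satisfies (\ref{U}) with new constants.
\end{theorem}

\noindent\textit{Proof}:
For compactly supported $f$, the bound for $\mu_p$ applied to $fe^{-W/q}$ gives
$$
\mu(|f|^qd^p)\leq2^{q-1}C\,\mu|\nabla f|^q
+2^{q-1}q^{-q}C\,\mu\bigl(|f|^q(\delta d^p+\gamma)\bigr)+D\,\mu|f|^q .
$$
The term containing $\delta$ is absorbed by the left hand side. A cutoff extends the result to bounded $f$.
\qed

\section{Poincar\'e Inequality.}

We split the space into a ball and its complement, as in \cite{HZ}. On the ball, Lemma \ref{trans} is sufficient. Let $f_R$ denote the average of $f$ over $B_R$ with respect to $\lambda$.

\begin{theorem}\label{Poinc}
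Let $d\mu=e^{-U}d\lambda$ be a probability measure satisfying (\ref{U}), with $U$ continuous. Then there are $R,c\in(0,\infty)$ such that for all bounded $f$
$$
\mu|f-f_R|^q\leq c\,\mu|\nabla f|^q .
$$
\end{theorem}

\noindent\textit{Proof}:
Choose $R$ with $R^p=2D$. By (\ref{U}),
$$
\int_{N\setminus B_R}|f-f_R|^qd\mu\leq\frac{C}{2D}\,\mu|\nabla f|^q+\frac12\,\mu|f-f_R|^q .
$$
Next use Jensen's inequality and Lemma \ref{trans}, with $w$ and $\tilde w$ the indicators of $B_R$ and $B_{3R}$:
\begin{align*}
\int_{B_R}|f-f_R|^qd\lambda
&\leq R^{-Q}\int_{B_{2R}}\int_{B_R}|f(xg)-f(x)|^q\,d\lambda(x)\,d\lambda(g)\\
&\leq2^Q(2R)^q\int_{B_{3R}}|\nabla f|^qd\lambda .
\end{align*}
Since $U$ is bounded on $B_{3R}$, we may replace $\lambda$ by $\mu$ at both ends, at the cost of a constant. Adding the two estimates gives the claim.
\qed

\section{From U-Bounds to Log-Sobolev Inequalities.}

Lemma \ref{trans} also controls entropy with respect to the Haar measure. The argument is the familiar comparison of a function with its averages over balls (cf. \cite{SC}).

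\begin{lemma}\label{ent}
If $G\geq0$ and $\int G\,d\lambda\leq2$, then
$$
\int G\log_+G\,d\lambda\leq\int G\,d\lambda+2Q\int|\nabla G|\,d\lambda .
$$
\end{lemma}

\noindent\textit{Proof}:
For $t\geq1$ let $r=(2/t)^{1/Q}$. The average $A_rG(x)$ of $G$ over $xB_r$ is at most $t$. Therefore, by Lemma \ref{trans},
$$
\int(G-t)_+\,d\lambda\leq\int|G-A_rG|\,d\lambda\leq2t^{-1/Q}\int|\nabla G|\,d\lambda .
$$
Integrate against $dt/t$ and use $G\log_+G\leq G+\int_1^\infty(G-t)_+\,dt/t$.
\qed

The passage through an $L^1$ entropy bound in the next proof is in the spirit of \cite{IKZ}.

\begin{theorem}\label{LSq}
Let $p\geq2$, and let $d\mu=e^{-U}d\lambda$ be a probability measure satisfying (\ref{U}). If $(|U|+|\nabla U|)/(1+d^p)$ is bounded, then $\mu$ satisfies $\mathbf{LS}_q$.
\end{theorem}

\noindent\textit{Proof}:
We may assume that $f$ is bounded and nonnegative, with $\mu f^q=1$. Put $F=|f-1|^q$, so that $\mu F\leq2$. The constants $c_i$ below do not depend on $f$.

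The triangle inequality in $L^q(\mu)$ gives $|1-f_R|\leq\|f-f_R\|_q$, and hence $\|f-1\|_q\leq2\|f-f_R\|_q$. So Theorem \ref{Poinc}, together with (\ref{U}) for $f-1$, yields
\begin{equation}\label{tightU}
\mu\bigl(F(1+d^p)\bigr)\leq c_1\,\mu|\nabla f|^q .
\end{equation}
For all $t\geq0$ we have
$$
t^q\log t^q-t^q+1\leq c_2\,|t-1|^q\bigl(1+\log_+|t-1|^q\bigr).
$$
Indeed, the left hand side vanishes to second order at $t=1$ while $q\leq2$, and both sides have the same growth at infinity. Thus
$$
\mu(f^q\log f^q)\leq c_2\bigl(\mu F+\mu(F\log_+F)\bigr).
$$
Apply Lemma \ref{ent} to $G=Fe^{-U}$. Since $\log_+F\leq\log_+G+|U|$, we get
$$
\mu(F\log_+F)\leq2Q\,\mu|\nabla F|+\mu\bigl(F(1+|U|+2Q|\nabla U|)\bigr).
$$
Finally $|\nabla F|\leq|\nabla f|^q+(q-1)F$ by Young's inequality, and (\ref{tightU}) bounds all the terms containing $F$.
\qed

We can now state (A), for an arbitrary stratified group.

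\begin{corollary}\label{A}
Let $p\geq2$, let $W$ be as in Theorem \ref{pert}, and let $V$ be a bounded measurable function. Then the probability measure proportional to $e^{-W-V}d\mu_p$ satisfies $\mathbf{LS}_q$. In particular $\mu_p$ does.
\end{corollary}

\noindent\textit{Proof}:
We have $|\nabla W|=O(1+d^{p-1})$, and so $|W|=O(1+d^p)$ by integration along shortest curves. For $V=0$ the claim therefore follows from Theorems \ref{Ubound}, \ref{pert} and \ref{LSq}. To include $V$ we argue as in \cite{HS}. The left hand side of $\mathbf{LS}_q$ equals
$$
\inf_{a>0}\mu\bigl(|f|^q\log(|f|^q/a)-|f|^q+a\bigr),
$$
and the integrand is nonnegative. Hence the factor $e^{-V}$ multiplies the constant by at most $e^{\sup V-\inf V}$.
\qed

\section{Gradient Bounds on the Heisenberg Group.}

The group $H_1$ is $\mathbb{R}^3$ with the product
$$
(x,y,z)(x',y',z')=\bigl(x+x',\,y+y',\,z+z'+\tfrac12(xy'-yx')\bigr),
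$$
the identity $e=0$, and the dilations $\delta_s(x,y,z)=(sx,sy,s^2z)$. Its horizontal gradient is $\nabla=(X,Y)$, where
$$
X=\partial_x-\tfrac y2\partial_z,\qquad Y=\partial_y+\tfrac x2\partial_z,\qquad XY-YX=\partial_z .
$$
From now on $r^2=x^2+y^2$ and $\rho=r^2/4$, and integrals without a specified measure are Lebesgue integrals. The heat semigroup $P_t=e^{t(X^2+Y^2)}$ is given by
\begin{equation}\label{Pt}
P_tf(g)=\int f\bigl(g\,\delta_{\sqrt t}\,g'\bigr)\,d\mu(g'),\qquad d\mu=h\,dx\,dy\,dz ,
\end{equation}
where, by the formula of L\'evy and Gaveau (\cite{Le}, \cite{Ga}; see \cite{BBBC} for this normalisation),
\begin{equation}\label{h}
h(x,y,z)=\frac1{8\pi^2}\int_{\mathbb{R}}e^{i\xi z}\,\frac{\xi}{\sinh\xi}\,e^{-\rho\,\xi\coth\xi}\,d\xi .
\end{equation}
In particular $h$ is a Schwartz function which depends only on $\rho$ and $z$.

\begin{lemma}\label{kernel}
The function $h$ is positive, and
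$$
|\partial_zh|\leq\pi h,\qquad K^2\equiv\int y^2\,\frac{|\nabla h|^2}{h}\leq\frac{8\pi^2}3 .
$$
\end{lemma}

\noindent\textbf{Remark}: Bounds of this kind, with unspecified constants, are drawn in \cite{BBBC} from the sharp estimates of $h$. We read them off from the infinite divisibility of the stochastic area, which goes back to \cite{Le}.

\medskip
\noindent\textit{Proof}:
The factor $\xi/\sinh\xi$ is the Fourier transform $\hat\ell$ of the logistic density
$$
\ell(z)=\frac{\pi}{4\cosh^2(\pi z/2)},\qquad\text{for which}\quad \ell'=-\pi\tanh(\pi z/2)\,\ell .
$$
Next, $\xi\coth\xi=1+2\sum_{j\geq1}(1-\varphi_j(\xi))$, where $\varphi_j(\xi)=(1+\xi^2/(\pi j)^2)^{-1}$ is the characteristic function of a two-sided exponential law. Exponentials, products and limits of positive definite functions are positive definite. So by Bochner's theorem $e^{-\rho\xi\coth\xi}$ is the Fourier transform of a positive measure $\nu_\rho$ of mass $e^{-\rho}$, and
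$$
4\pi h=\ell*\nu_\rho ,
$$
the convolution being in $z$. Since $\ell>0$ and $|\ell'|\leq\pi\ell$, the first two claims follow.

For the third, note that $-\xi\coth\xi\;\hat\ell=\xi\,\partial_\xi\hat\ell-\hat\ell$. This means that $4\pi\partial_\rho h=\kappa*\nu_\rho$ with $\kappa=-z\ell'-2\ell$. Using $\int z\ell'=-1$ and $\int z^2\ell=\frac13$, we find
$$
\int\frac{\kappa^2}{\ell}\,dz=\int\frac{z^2(\ell')^2}{\ell}\,dz\leq\frac{\pi^2}3,\qquad
\int\frac{(\ell')^2}{\ell}\,dz=\frac{\pi^2}3 .
$$
We have $|\nabla h|^2=\rho\bigl((\partial_\rho h)^2+(\partial_zh)^2\bigr)$. For $u=\kappa$ and $u=\ell'$, the Cauchy--Schwarz inequality gives $(u*\nu_\rho)^2/(\ell*\nu_\rho)\leq(u^2/\ell)*\nu_\rho$. Therefore
$$
K^2\leq\frac{2\pi^2}3\int_{\mathbb{R}^2}y^2\rho\,e^{-\rho}\,\frac{dx\,dy}{4\pi}
=\frac{2\pi^2}3\int_0^\infty2\rho^2e^{-\rho}\,d\rho=\frac{8\pi^2}3 .
$$
\qed

Let $\mathcal{A}$ be the algebra of smooth functions on $H_1$ which are constant outside a compact set, and let $\|\cdot\|$ be the norm of $L^2(\mu)$.

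\begin{theorem}\label{grad}
For every $F\in\mathcal{A}$,
\begin{align}
|\nabla P_1F(e)|&\leq\mu|\nabla F|+2\,\mu|F| ,\label{G1}\\
|\nabla P_1F(e)|&\leq K\,\|\nabla F\| .\label{G2}
\end{align}
\end{theorem}

\noindent\textbf{Remark}: Inequality (\ref{G2}) is due to \cite{DM}, and we prove it as in Section 4 of \cite{BBBC}. The use of rotational symmetry for (\ref{G1}) is adapted from Section 5.1 of \cite{BBBC}, where it is combined with a partition of the space and a Cheeger type inequality.

\medskip
\noindent\textit{Proof}:
Rotations about the $z$ axis are automorphisms which preserve $\mu$ and rotate $\nabla$. So it is enough to bound $XP_1F(e)$. By (\ref{Pt}),
$$
XP_1F(e)=\mu\bigl(\partial_xF+\tfrac y2\partial_zF\bigr)=\mu(XF)+\mu(y\,\partial_zF).
$$
We treat the last term in two ways.

The field $T=xY-yX=x\partial_y-y\partial_x+\frac{r^2}2\partial_z$ is divergence free, and $Tr^2=0$, $Ty=x$, $2Th=r^2\partial_zh$. Hence
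\begin{align*}
\mu(y\,\partial_zF)&=-\int yF\,\partial_zh=-\int\frac{yF}{1+r^2}\,(2Th+\partial_zh)\\
&=\mu\left(\frac{2y\,TF}{1+r^2}\right)+\mu\left(\frac{2x-y\,\partial_z\log h}{1+r^2}\,F\right).
\end{align*}
By Lemma \ref{kernel} the coefficient of $F$ has modulus at most $\sqrt{4+\pi^2}\;r/(1+r^2)\leq2$. Also $XF+2y\,TF/(1+r^2)=v\cdot\nabla F$, where
$$
v=\left(1-\frac{2y^2}{1+r^2},\ \frac{2xy}{1+r^2}\right),\qquad
|v|^2=1-\frac{4y^2}{(1+r^2)^2}\leq1 .
$$
This proves (\ref{G1}).

Alternatively, write $\partial_z=XY-YX$ and integrate by parts to get
$$
XP_1F(e)=\mu\bigl((2+y\,Y\log h)\,XF-(y\,X\log h)\,YF\bigr).
$$
The vector of coefficients has squared $L^2(\mu)$ norm $4+4\int y\,Yh+K^2=K^2$. The Cauchy--Schwarz inequality gives (\ref{G2}).
\qed

\section{Log-Sobolev Inequality for the Heat Kernel Measure.}

We use two standard devices. First, for $\tau(g')=g\,\delta_{\sqrt t}\,g'$ we have
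\begin{equation}\label{scale}
P_1(f\circ\tau)=(P_tf)\circ\tau,\qquad\nabla(f\circ\tau)=\sqrt t\,(\nabla f)\circ\tau .
\end{equation}
This carries bounds at time $1$ and the point $e$ to any time $t$ and point $g$.

The second is the semigroup interpolation of \cite{BE}. If $F\in\mathcal{A}$ and $\Phi$ is smooth near the range of $F$, then
\begin{equation}\label{interp}
\mu\,\Phi(F)-\Phi(\mu F)=\int_0^1P_{1-t}\bigl(\Phi''(P_tF)\,|\nabla P_tF|^2\bigr)(e)\,dt .
\end{equation}
This follows by differentiating $P_{1-t}\Phi(P_tF)(e)$ in $t$. The differentiation is legitimate because $P_tF$ is a constant plus a Schwartz function depending smoothly on $t$.

\begin{theorem}\label{square}
For $f\in\mathcal{A}$ and $t>0$,
$$
|\nabla P_t(f^2)|^2\leq400\,P_t(f^2)\,P_t|\nabla f|^2 .
$$
\end{theorem}

\noindent\textbf{Remark}: Removing a defect by centring is the idea of Rothaus \cite{Ro}. Here it is applied to the gradient bound instead of the entropy.

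\medskip
\noindent\textit{Proof}:
Write $f=m+u$ with $m=\mu f$. By (\ref{G2}) and (\ref{scale}), $|\nabla P_tf|^2\leq K^2P_t|\nabla f|^2$. So (\ref{interp}) with $\Phi(s)=s^2$ gives the Poincar\'e inequality
$$
\|u\|\leq\sqrt2K\,\|\nabla f\| .
$$
Now $f^2=m^2+2mu+u^2$. Apply (\ref{G2}) to $u$ and (\ref{G1}) to $u^2$:
\begin{align*}
|\nabla P_1(f^2)(e)|&\leq2K|m|\,\|\nabla f\|+2\|u\|\,\|\nabla f\|+2\|u\|^2\\
&\leq2\bigl(K|m|+(1+\sqrt2K)\|u\|\bigr)\,\|\nabla f\|\\
&\leq20\,\|f\|\,\|\nabla f\| .
\end{align*}
In the last step we used $m^2+\|u\|^2=\|f\|^2$ and $K^2+(1+\sqrt2K)^2<100$, which holds because $K^2<27$. This is the claim at time $1$ and the point $e$, and (\ref{scale}) gives it in general.
\qed

The group $H_n$ is $\mathbb{R}^{2n+1}$ with the product as above, where now $x,y\in\mathbb{R}^n$ and $xy'$, $yx'$ are scalar products. Its gradient consists of the fields $X_i=\partial_{x_i}-\frac{y_i}2\partial_z$ and $Y_i=\partial_{y_i}+\frac{x_i}2\partial_z$. Its heat kernel measure is defined by $\mu f=(e^{\Delta}f)(e)$, where $\Delta=\sum_i(X_i^2+Y_i^2)$. We arrive at (B).

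\begin{theorem}\label{B}
For every $n\geq1$ the heat kernel measure on $H_n$ satisfies
$$
\mu\left(f^2\log\frac{f^2}{\mu f^2}\right)\leq400\,\mu|\nabla f|^2 .
$$
\end{theorem}

\noindent\textbf{Remark}: By dilation, the constant at time $t$ is $400\,t$. Independence of $n$ was known, and the passage from $H_1$ to $H_n$ below is that of \cite{HZ} (see also \cite{GL}). We are not aware of an earlier valid numerical constant.

\medskip
\noindent\textit{Proof}:
Let $n=1$ and $f\in\mathcal{A}$. In (\ref{interp}) take $\Phi(s)=s\log s$ and $F=f^2+\varepsilon$. By Theorem \ref{square} the integrand is
$$
P_{1-t}\left(\frac{|\nabla P_t(f^2)|^2}{P_t(f^2)+\varepsilon}\right)(e)
\leq400\,P_{1-t}P_t|\nabla f|^2(e)=400\,\mu|\nabla f|^2 .
$$
Letting $\varepsilon\to0$ proves the theorem on $H_1$.

The inequality $\mathbf{LS}_2$ passes to product measures with the same constant \cite{Gr}, so it holds on $(H_1)^n$. Let $\Pi:(H_1)^n\to H_n$ be the homomorphism which keeps all $x_i,y_i$ and adds up the central coordinates. Then $\nabla(f\circ\Pi)=(\nabla f)\circ\Pi$. Hence $\Pi$ intertwines the heat semigroups and maps the product measure to the heat kernel measure of $H_n$. It remains to apply the inequality on $(H_1)^n$ to $f\circ\Pi$.
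\qed

\section{Appendix: A Lower Bound for the Constant.}

For the measure defined by $e^{\Delta}$ on Euclidean space, the best constant in $\mathbf{LS}_2$ is $4$. We check that this value is too small on $H_1$.

By (\ref{h}), the variables $x,y$ are independent centred Gaussians of variance $2$. Given $x$ and $y$, the variable $z$ is symmetric with variance $\frac13+\frac{r^2}6$. Hence $\mu z^2=1$ and $\mu(y^2z^2)=\frac{10}3$. For $f=x+\frac15yz$ we have $Xf=1-\frac1{10}y^2$ and $Yf=\frac15(z+\frac12xy)$, so that
$$
\mu f=0,\qquad\mu f^2=\frac{32}{15},\qquad\mu|\nabla f|^2=\frac45 .
$$
Since $\mathbf{LS}_2$ with constant $c$ implies $\mu(f-\mu f)^2\leq\frac c2\,\mu|\nabla f|^2$, we obtain the following.

\begin{proposition}
The best constant in $\mathbf{LS}_2$ for the heat kernel measure on $H_1$ lies between $16/3$ and $400$.
\end{proposition}

\end{document}
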